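\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\vec\varphi}
\newcommand{\vs}{\vec\psi}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\lb}{(\vec l,\vec b)}

\begin{document}

\title{Multidimensional stability follows from the Frobenius inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerri, Di Fabio, Ferri, Frosini and Landi proved that the rank invariant
of a continuous vector-valued function on a triangulable space is stable
in the multidimensional matching distance. We give a short and complete
proof of their theorem, with the same hypotheses, distance and constant.
We match diagrams by the sorting rule of Bauer and Lesnick, and read the
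cost of the matching directly from the Frobenius rank inequality. The
argument applies to infinite diagrams as they are. It does not decompose
persistence modules, interpolate between functions, or pass through the
tame case.
\end{abstract}

\maketitle

\section*{Introduction}

Persistent homology describes a function on a space $X$ through the
homology of its lower level sets. When several measurements are made at
once, the function takes values in $\R^n$, and a basic descriptor is the
\emph{rank invariant} \cite{CaZo}. It records how many independent
homology classes survive the inclusion of one lower level set into
another. Since measurements contain errors, such a descriptor is useful
only if it is stable.

Stability was established by Cerri, Di Fabio, Ferri, Frosini and Landi
\cite{CDFFL}, for all continuous functions on a triangulable space. They
restrict rank invariants to half-planes, following \cite{BCFGL,CaDiFe},
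and compare the persistence diagrams of the restrictions. This reduction
is easy. The difficulty lies in the scalar case, where lower level sets
may have infinite-dimensional homology and diagrams may have infinitely
many points. In \cite{CDFFL} it is handled by a cone construction and by
adapting the theory of size functions \cite{dAFrLa,FrLa}.

Many proofs of scalar stability are now available, and Landi \cite{La}
has explained how the algebraic form of it yields the multidimensional
statement. The proofs in \cite{CoEdHa,CCGGO,CdSGO} follow diagrams along
an interpolation, with a compactness argument when they are infinite.
The elementary arguments in \cite{CoEdMo,SkTu}, and those based on Galois
connections \cite{GuMc,KiSe}, concern finite filtrations or finite
diagrams. Bauer and Lesnick \cite{BaLe15}, Bjerkevik \cite{Bj} and Moy
\cite{Moy} start from modules decomposed into intervals, and obtain a
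matching by sorting, by Hall's theorem and by matrix reduction,
respectively. To reach the modules that arise from continuous functions,
both \cite{BaLe15} and \cite{Moy} then approximate them by modules with
finite-dimensional spaces.

In this paper we prove the theorem of \cite{CDFFL} without any of the
following: interpolation, interval decomposition, matrix reduction,
Hall's theorem, approximation of diagrams, or limits of matchings. We use
only the ranks of inclusions. The Frobenius inequality between these
ranks gives the existence of diagrams (Lemma \ref{Representation}), and
the same inequality bounds the displacement of their points (Lemma
\ref{Sliding}).

The closest earlier work is that of Bauer and Lesnick. The idea of going
through an intermediate diagram, and of matching in sorted order the
points that share a birth or a death, is theirs \cite{BaLe15}. The
intermediate diagram is that of image persistence \cite{CEHM}. In
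\cite[Section 5]{BaLe20} they also describe barcodes and induced
matchings in terms of ranks, by two dual constructions which are
identified under the assumption of pointwise finite dimension. Our
contribution is the direct counting proof that the sorted matching exists
and has the right cost for arbitrary continuous functions. The
preliminary facts on finiteness, right-continuity and representation are
versions, for a pair of functions, of known results
\cite{CDFFL,CdSGO,CoEdHa,FrLa}, and we prove them all. Several of the
papers above also treat abstract interleaved modules, which we do not
need.

As in \cite{CDFFL}, homology means \v{C}ech homology over a field. Apart
from functoriality we use two classical properties of it, stated at the
start of the next section. No result about persistence is assumed.

\section{Definitions and Statement of the Main Result}

Throughout, $X$ is a triangulable space, which we identify with the
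underlying space of a finite simplicial complex. We fix $k\in\mathbb{Z}$
and a field $\mathbb{K}$, and write $H(A)=\check H_k(A;\mathbb{K})$ for a
closed set $A\subseteq X$. We use the following facts
\cite[Ch.~IX and Thm.~X.3.1]{EiSt}.
\begin{enumerate}
\item[(H1)] If $A$ is a finite polyhedron, then $H(A)$ is
finite-dimensional.
\item[(H2)] If $A_1\supseteq A_2\supseteq\cdots$ are compact, with
intersection $A$, then the inclusions induce an isomorphism
$H(A)\to\varprojlim H(A_m)$.
\end{enumerate}
For closed sets $A\subseteq B$, let $r(A,B)$ be the rank of the map
$H(A)\to H(B)$ induced by inclusion.

For $\vec u,\vec v\in\R^n$, the notation $\vec u\preceq\vec v$ (resp.
$\vec u\prec\vec v$) means that $u_i\le v_i$ (resp. $u_i<v_i$) for all
$i$. We set $\Delta_n^+=\{(\vec u,\vec v):\vec u\prec\vec v\}$ and
$X\langle\vp\preceq\vec u\rangle=\{x\in X:\vp(x)\preceq\vec u\}$.

\begin{defn}[Rank invariant]
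The \emph{rank invariant} of a continuous function $\vp:X\to\R^n$ is
\[
\rho_{\vp}(\vec u,\vec v)=
r\big(X\langle\vp\preceq\vec u\rangle,X\langle\vp\preceq\vec v\rangle\big),
\qquad(\vec u,\vec v)\in\Delta^+_n.
\]
\end{defn}

Let $\Delta^*=\{(u,v):-\infty<u<v\le\infty\}$. The \emph{persistence} of
a point $(u,v)$ is $v-u$. Copies of a point in a multiset are always
treated as distinct elements.

\begin{defn}[Persistence diagram]\label{Diagram}
A \emph{diagram} of a function $\rho:\Delta_1^+\to\N$ is a multiset $D$
of points of $\Delta^*$ such that
\begin{equation}\label{count}
\rho(s,t)=\#\{(u,v)\in D: u\le s,\ v>t\}\qquad\text{for all real }s<t.
\end{equation}
\end{defn}

There is at most one such $D$. Indeed, by inclusion and exclusion,
\eqref{count} determines the finite number of points of $D$ in
$(u-\eta,u+\eta]\times(v-\eta,v+\eta]$ and in
$(u-\eta,u+\eta]\times(1/\eta,\infty]$. For small $\eta>0$ these numbers
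are the multiplicities of $(u,v)$ and $(u,\infty)$.

\begin{defn}[Matching distance]\label{Matching}
An \emph{$\e$-matching} between two diagrams is a bijection from a part
of the first onto a part of the second, such that matched points differ
by at most $\e$ in each coordinate (with $\infty-\infty=0$), and all
unmatched points have persistence at most $2\e$. If $\rho$ and $\rho'$
have diagrams, $d_{match}(\rho,\rho')$ is the infimum of the $\e\ge0$ for
which these diagrams admit an $\e$-matching.
\end{defn}

\begin{defn}[Multidimensional matching distance]
A pair $\lb\in\R^n\times\R^n$ is \emph{admissible} if $\vec l$ is a unit
vector with positive entries and $\sum_i b_i=0$. For a function $\rho$ on
$\Delta_n^+$, put $\rho^{\lb}(s,t)=\rho(s\vec l+\vec b,t\vec l+\vec b)$,
for $s<t$. We set
\[
D_{match}(\rho_{\vp},\rho_{\vs})=\sup_{\lb\text{ admissible}}\
\big(\min_i l_i\big)\cdot
d_{match}\Big(\rho_{\vp}^{\lb},\rho_{\vs}^{\lb}\Big).
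\]
\end{defn}

This is the distance constructed in \cite{CDFFL}; the two sets of
conventions are compared in Appendix \ref{Conventions}. We shall prove
the main theorem of that paper in the following form.

\begin{thm}[Multidimensional Stability Theorem]\label{Main}
Let $X$ be triangulable and $k\in\mathbb{Z}$. Then $D_{match}$ is a
well-defined distance on the set of rank invariants of continuous
functions $X\to\R^n$, and any two such functions $\vp,\vs$ satisfy
\[
D_{match}(\rho_{\vp},\rho_{\vs})\le\max_{x\in X}\|\vp(x)-\vs(x)\|_\infty.
\]
\end{thm}

\subsection{Outline of the proof}

After restricting to a half-plane and subtracting a constant, we have to
compare scalar functions with $g\le f\le g+\delta$. A rank $r(A,B)$ has
two arguments, and we pass from $f$ to $g$ in one argument at a time.
Changing $B$ slides the points of the diagram along vertical lines, and
changing $A$ slides them along horizontal lines. On a single line, points
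can be matched in order. The Frobenius inequality shows that none of them
moves by more than $\delta$.

\section{Ranks of inclusions and one-dimensional stability}

\subsection{Properties of the mixed rank invariant}

We begin with the classical inequality on which the proof rests.

\begin{lem}[Frobenius Inequality]\label{Frobenius}
Let $A\subseteq A'\subseteq B\subseteq B'$ be closed sets with
$r(A',B)<\infty$. Then the four ranks below are finite, and
\begin{align}
0\le r(A,B)-r(A,B')&\le r(A',B)-r(A',B'),\label{F1}\\
0\le r(A',B')-r(A,B')&\le r(A',B)-r(A,B).\label{F2}
\end{align}
\end{lem}

\begin{proof}
Let $U\subseteq U'$ be the images of $H(A)$ and $H(A')$ in $H(B)$. They
are finite-dimensional. If $Z$ is the kernel of $H(B)\to H(B')$, then
\eqref{F1} reads $0\le\dim(U\cap Z)\le\dim(U'\cap Z)$. In \eqref{F2}, the
first inequality follows from $U\subseteq U'$, and the second is a
rearrangement of \eqref{F1}.
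\end{proof}

Now let $f,g:X\to\R$ be continuous, with $g\le f$. Write
$F_s=X\langle f\le s\rangle$ and $G_s=X\langle g\le s\rangle$, so that
$F_s\subseteq G_s$. The \emph{mixed rank invariant} is
\[
\rho_{f,g}(s,t)=r(F_s,G_t),\qquad s<t.
\]
In particular $\rho_{f,f}=\rho_f$. The next lemma contains all the
topology we need.

\begin{lem}[Finiteness and Right-Continuity]\label{Right}
The function $\rho_{f,g}$ is finite, and right-continuous in each
variable.
\end{lem}

\begin{proof}
Fix $s<t$. Let $P_m$ be the union of the closed simplices of the $m$th
barycentric subdivision of $X$ that meet $F_s$. These polyhedra are
neighborhoods of $F_s$, and they decrease to $F_s$. Since $F_s$ lies in
the open set $\{g<t\}$, some $P_j$ lies in $G_t$. Thus $H(F_s)\to H(G_t)$
factors through $H(P_j)$, and its image $U$ is finite-dimensional by
(H1).

The kernels of the maps $U\to H(G_{t+1/m})$ decrease with $m$, and their
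intersection is zero by (H2). Hence one of them is zero. This gives
right-continuity in $t$.

For the variable $s$ we use the usual Mittag-Leffler argument. By (H1),
for each $i$ the image of $H(P_m)$ in $H(P_i)$ is a fixed subspace $W_i$
for all large $m$. Then $W_{i+1}$ maps onto $W_i$, so every element of
$W_j$ lifts to $\varprojlim H(P_m)$, which is $H(F_s)$ by (H2).
Consequently, for some $m\ge j$, the spaces $H(P_m)$ and $H(F_s)$ have
the same image in $H(P_j)$, and hence in $H(G_t)$. By compactness,
$F_s\subseteq F_{s'}\subseteq P_m$ for all $s'>s$ close to $s$. For these
$s'$ we get $\rho_{f,g}(s',t)=\rho_{f,g}(s,t)$.
\end{proof}

From now on we put $\rho_{f,g}(s,\infty)=0$, in agreement with
\eqref{count}.

\begin{lem}[Representation]\label{Representation}
The function $\rho=\rho_{f,g}$ has a diagram.
\end{lem}

\begin{proof}
For fixed $s$, the function $\rho(s,\cdot)$ on $(s,\infty]$ is
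integer-valued, non-increasing, right-continuous, and zero at $\infty$.
So it is the sum of its later drops:
\begin{equation}\label{drops}
\rho(s,t)=\sum_{t<v\le\infty}N_v(s),\qquad\text{where }
N_v(s)=\lim_{w\uparrow v}\rho(s,w)-\rho(s,v).
\end{equation}
Let $s\le s'<t<v$. By \eqref{F2}, the function
$\rho(s',\cdot)-\rho(s,\cdot)$ is non-negative and non-increasing on
$[t,\infty]$. Its drop at $v$ therefore satisfies
\[
0\le N_v(s')-N_v(s)\le\rho(s',t)-\rho(s,t).
\]
Thus the integer-valued function $N_v$ on $(-\infty,v)$ is non-decreasing
and, by Lemma \ref{Right}, right-continuous. It vanishes for $s<\min f$.
Give each $(u,v)\in\Delta^*$ a multiplicity equal to the jump of $N_v$ at
$u$. Then $N_v(s)$ counts the points with ordinate $v$ and abscissa at
most $s$, and \eqref{drops} becomes \eqref{count}.
\end{proof}

We denote this diagram by $\Dgm(f,g)$, and write $\Dgm(f)=\Dgm(f,f)$.

\subsection{Stability in the one-dimensional case}

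The following lemma is the main step.

\begin{lem}[Sliding]\label{Sliding}
Suppose that $g\le f\le g+\delta$. There are injections
\[
\Dgm(f)\xleftarrow{\ \alpha\ }\Dgm(f,g)\xrightarrow{\ \beta\ }\Dgm(g)
\]
such that $\alpha$ moves each point vertically upwards by at most
$\delta$, and $\beta$ moves each point horizontally to the left by at
most $\delta$. Every point missed by $\alpha$ or by $\beta$ has
persistence at most $\delta$.
\end{lem}

\begin{proof}
\emph{Vertical lines.} Fix $u\in\R$. List the ordinates of the points
with abscissa $u$ as $v_1\ge v_2\ge\cdots$ for $\Dgm(f,g)$, and as
$v'_1\ge v'_2\ge\cdots$ for $\Dgm(f)$. Such lists exist because, by
\eqref{count}, only finitely many of the ordinates exceed any given
$t>u$. If a list is finite or empty, continue it with the constant value
$u$.

Let $s<u<t$. Apply \eqref{F2} to $F_s\subseteq F_u$ and to each of the
inclusions $F_t\subseteq G_t\subseteq F_{t+\delta}$:
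\[
\rho_f(u,t+\delta)-\rho_f(s,t+\delta)\ \le\
\rho_{f,g}(u,t)-\rho_{f,g}(s,t)\ \le\ \rho_f(u,t)-\rho_f(s,t).
\]
By \eqref{count}, each difference counts a finite multiset of points with
abscissas in $(s,u]$. For $s$ close to $u$, only those with abscissa $u$
remain. Hence
\[
\#\{i:v'_i>t+\delta\}\le\#\{i:v_i>t\}\le\#\{i:v'_i>t\}
\qquad\text{for all }t>u.
\]
The lists are sorted, so these three sets of indices are initial
segments, and each is contained in the next. Since $v_i,v_i'\ge u$ and
$t>u$ is arbitrary, we obtain
\[
v_i\le v'_i\le v_i+\delta\qquad\text{for all }i.
\]
Let $\alpha$ send $(u,v_i)$ to $(u,v'_i)$ for each $i$ with $v_i>u$. If a
point $(u,v'_i)$ is missed, then $v_i=u$, and so $v'_i-u\le\delta$.

\emph{Horizontal lines.} Fix $v\in\R\cup\{\infty\}$. List the abscissas
of the points with ordinate $v$ as $u_1\le u_2\le\cdots$ for $\Dgm(f,g)$,
and as $u'_1\le u'_2\le\cdots$ for $\Dgm(g)$. This is possible since only
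finitely many lie below any given $s<v$. Continue finite or empty lists
with the value $v$.

Let $s<t<v$. Apply \eqref{F1} to each of the inclusions
$G_{s-\delta}\subseteq F_s\subseteq G_s$ and to $G_t\subseteq G_v$:
\[
\rho_g(s-\delta,t)-\rho_g(s-\delta,v)\ \le\
\rho_{f,g}(s,t)-\rho_{f,g}(s,v)\ \le\ \rho_g(s,t)-\rho_g(s,v).
\]
When $v=\infty$ the subtracted terms vanish, and these inequalities hold
because $r(\cdot,G_t)$ is monotone. Each difference counts a finite
multiset of points with ordinates in $(t,v]$. Letting $t\uparrow v$, we
get
\[
\#\{i:u'_i\le s-\delta\}\le\#\{i:u_i\le s\}\le\#\{i:u'_i\le s\}
\qquad\text{for all }s<v.
\]
Again each set of indices is contained in the next. Since
$u_i,u'_i\le v$, it follows that $u'_i\le u_i\le u'_i+\delta$ for all
$i$. Let $\beta$ send $(u_i,v)$ to $(u'_i,v)$ for each $i$ with $u_i<v$.
If a point $(u'_i,v)$ is missed, then $u_i=v$, and so $v-u'_i\le\delta$.
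\end{proof}

\begin{thm}[One-Dimensional Stability Theorem]\label{OneDim}
If $f,h:X\to\R$ are continuous and $\e=\max_X|f-h|$, there is an
$\e$-matching between $\Dgm(f)$ and $\Dgm(h)$. In particular,
$d_{match}(\rho_f,\rho_h)\le\e$.
\end{thm}

\begin{proof}
Apply the Sliding Lemma \ref{Sliding} with $g=h-\e$ and $\delta=2\e$. By
\eqref{count}, $\Dgm(h)$ is the translate of $\Dgm(g)$ by $(\e,\e)$. For
each $p\in\Dgm(f,g)$, match $\alpha(p)$ with $\beta(p)+(\e,\e)$. If
$p=(u,v)$, these two points have the form
\[
(u,\,v+y)\quad\text{and}\quad(u-x+\e,\,v+\e),
\qquad\text{with }x,y\in[0,2\e].
\]
They differ by at most $\e$ in each coordinate. The unmatched points have
persistence at most $2\e$.
\end{proof}

It remains to record the standard check of the metric axioms.

\begin{lem}[Metric Property]\label{Metric}
$d_{match}$ is a distance on the set of rank invariants of continuous
functions $X\to\R$.
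\end{lem}

\begin{proof}
It is symmetric, vanishes on equal arguments, and is finite by Theorem
\ref{OneDim}. An $\e$-matching changes the persistence of a matched point
by at most $2\e$. So its composite with an $\e'$-matching is an
$(\e+\e')$-matching, and the triangle inequality follows.

Suppose that $d_{match}(\rho_f,\rho_h)=0$. Let $s<t$ and $0<\e<t-s$, and
take an $\e$-matching. The points counted by $\rho_f(s,t+2\e)$ have
persistence greater than $2\e$, so they are matched. Their partners have
abscissa at most $s+\e$ and ordinate greater than $t$. Hence
$\rho_f(s,t+2\e)\le\rho_h(s+\e,t)$. Letting $\e\downarrow0$, Lemma
\ref{Right} gives $\rho_f(s,t)\le\rho_h(s,t)$. By symmetry,
$\rho_f=\rho_h$.
\end{proof}

\section{Proof of the Multidimensional Stability Theorem}

We conclude by the reduction to half-planes of
\cite{BCFGL,CaDiFe,CDFFL}, which we give in full.

\begin{proof}[Proof of Theorem \ref{Main}]
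For an admissible pair $\lb$, consider the continuous functions
\[
f=\max_i\frac{\varphi_i-b_i}{l_i},\qquad h=\max_i\frac{\psi_i-b_i}{l_i}.
\]
We have $f(x)\le s$ exactly when $\vp(x)\preceq s\vec l+\vec b$. Thus
$\rho_{\vp}^{\lb}=\rho_f$, and likewise $\rho_{\vs}^{\lb}=\rho_h$. By
Lemma \ref{Representation} these restrictions have diagrams, so
$D_{match}$ is well defined. By Theorem \ref{OneDim},
\[
d_{match}(\rho_f,\rho_h)\le\max_X|f-h|
\le\max_{x\in X}\max_i\frac{|\varphi_i(x)-\psi_i(x)|}{l_i}
\le\frac{\max_{x\in X}\|\vp(x)-\vs(x)\|_\infty}{\min_i l_i}.
\]
Multiplying by $\min_i l_i$ and taking the supremum gives the stated
inequality. In particular, $D_{match}$ is finite.

By Lemma \ref{Metric}, $D_{match}$ is a supremum of pseudodistances, and
so is a pseudodistance. By the same lemma, if
$D_{match}(\rho_{\vp},\rho_{\vs})=0$, then
$\rho_{\vp}^{\lb}=\rho_{\vs}^{\lb}$ for all admissible pairs. Every
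$(\vec u,\vec v)\in\Delta^+_n$ equals
$(s\vec l+\vec b,t\vec l+\vec b)$ for some admissible pair and some
$s<t$: take
\[
\vec l=\frac{\vec v-\vec u}{\|\vec v-\vec u\|},\qquad
s=\frac{\sum_i u_i}{\sum_i l_i},\qquad
\vec b=\vec u-s\vec l,\qquad t=s+\|\vec v-\vec u\|,
\]
where $\|\cdot\|$ is the norm used to define unit vectors. Therefore
$\rho_{\vp}=\rho_{\vs}$, and $D_{match}$ is a distance.
\end{proof}

\appendix
\section{Comparison of conventions}\label{Conventions}

We check that Definitions \ref{Diagram} and \ref{Matching} give the
distance of \cite{CDFFL}. Nothing above depends on this appendix.

In \cite{CDFFL}, the multiplicities of $(u,v)$ and $(u,\infty)$ for
$\rho=\rho_f$ are the minima of
\[
\rho(u+\eta,v-\eta)-\rho(u-\eta,v-\eta)
-\rho(u+\eta,v+\eta)+\rho(u-\eta,v+\eta)
\]
and of $\rho(u+\eta,1/\eta)-\rho(u-\eta,1/\eta)$, over the $\eta>0$ for
which these expressions are defined. By \eqref{count}, they count the
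points of $\Dgm(f)$ in the two boxes considered after Definition
\ref{Diagram}. So the minima are our multiplicities.

The diagram of \cite{CDFFL} also contains the diagonal, with infinite
multiplicity. The distance there is the infimum, over bijections between
these enlarged diagrams, of the largest cost of a pair. The cost of
$p=(u,v)$ and $q=(u',v')$ is
\[
\min\Big\{\|p-q\|_\infty,\ \max\Big\{\frac{v-u}2,\frac{v'-u'}2\Big\}\Big\}.
\]
An $\e$-matching extends to a bijection of cost at most $\e$: pair the
unmatched points, of which there are countably many, with diagonal
points, and pair the remaining diagonal points among themselves at no
cost. Conversely, given a bijection of cost at most $\e$, keep the pairs
of off-diagonal points with $\|p-q\|_\infty\le\e$. Any other off-diagonal
point either lies within $\e$ of the diagonal, or belongs to a pair for
which the second term of the minimum is at most $\e$. In both cases its
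persistence is at most $2\e$, so we have an $\e$-matching. Hence the two
definitions of $d_{match}$ agree, and so do those of $D_{match}$.

\end{document}
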